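\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\pr}{pr}

\title{Maximal distance minimizers for convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{maximal distance minimizer} for a compact set $M\subset\R^2$ and $r>0$ is a shortest closed connected set $\Sigma$ such that
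\[
\max_{y\in M}\dist(y,\Sigma)\le r.
\]
For small $r$ we find all minimizers for every convex polygon whose angles exceed $\arcsin\frac34\approx48.6^\circ$. For rectangles and regular polygons the minimizer is unique up to symmetry. For an arbitrary convex polygon we reduce the minimal length, up to $O(r^2)$, to a problem in a single angle. The proofs use no computer search.
\end{abstract}

\section{Introduction}

Fix $r>0$. A planar set $\Sigma$ \emph{covers} a point $y$ if $\dist(y,\Sigma)\le r$. We study the following problem, which goes back to~\cite{BOS,MPS,PS}.

\begin{problem}
Given a compact set $M\subset\R^2$, minimize the length $\HH(\Sigma)$ over all compact connected sets $\Sigma$ covering every point of $M$.
\end{problem}

A solution is called a \emph{minimizer}, and its length is denoted by $L(M,r)$. We rely on the following facts.
\begin{itemize}
\item Minimizers exist and contain no cycles~\cite{MPS,PS}.
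\item If $M$ is a closed convex curve, every minimizer lies in $\conv M$~\cite[Section~2]{CGST}.
\end{itemize}

Few explicit solutions are known; see the survey~\cite{CT2}. Convex curves with radius of curvature at least $5r$ are treated in~\cite{CT}. Cherkashin, Gordeev, Strukov and Teplitskaya~\cite{CGST} proved, by a computer search, that for a rectangle and $r<r_0(M)$ every minimizer has 21 segments and length approximately $\Per-8.473981r$. They left uniqueness open. The case of regular polygons, starting with the triangle, is posed in~\cite[Question~1.3]{T2}.

From now on $M$ is the boundary of a convex polygon with vertices $A_i$, angles $\theta_i$, side lengths $l_i$ and perimeter $\Per$. Put $l=\min l_i$. The contribution of a vertex to the length is described by the following quantity.

\begin{definition}
Let $r=1$, and let unit vectors $u_1,u_2$ span an angle $\theta$ with vertex $A=0$. A \emph{corner set} is a compact connected set $\Gamma$ with marked points $z_1,z_2\in\Gamma$ such that, for some $y_i\in\R u_i$, the point $z_i$ covers $y_i$ and $\Gamma$ covers $[y_1A]\cup[Ay_2]$. Put
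\[
\gain\Gamma=\ip{z_1}{u_1}+\ip{z_2}{u_2}-\HH(\Gamma),\qquad c(\theta)=\sup_\Gamma\gain\Gamma.
\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let all angles of a convex $n$-gon $M$ exceed $\theta_{\min}=\arcsin\frac34$. There is a constant $K$, depending only on the angles, such that the following holds for $r\le l/K$.
\begin{itemize}
\item[(i)] The minimizers are exactly the networks of optimal skeletons. These are defined in Section~\ref{sec:skel} through $n2^n$ explicit convex functions.
\item[(ii)] A minimizer has at most $6n+1$ segments. Near each vertex it is a tree of at most five segments (Fig.~\ref{fig}); after scaling by $1/r$, these approach the trees of Proposition~\ref{angle} as $r/l\to0$. One long segment runs along each side but one. Along the remaining side, two long segments point at the same $y_0\in M$ and stop at distance $r$ from it.
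\item[(iii)] If no angle equals $2\pi/3$, there are finitely many minimizers.
\end{itemize}
The values $c(\theta_i)$ are given by Proposition~\ref{angle}, and as $r\to0$,
\[
L(M,r)=\Per-\Bigl(2+\sum c(\theta_i)\Bigr)r+c_2(M)r^2+o(r^2),
\]
with $c_2(M)$ given by~\eqref{c2}.
\end{theorem}

For rectangles we obtain uniqueness, the next term of the length, and a range of $r$ which does not depend on the longer side.

\begin{theorem}\label{rect}
There is an absolute constant $K$ such that a rectangle with sides $a\ge b\ge Kr$ has exactly two minimizers if $a>b$, and exactly four if $a=b$. They are congruent, consist of 21 segments, and have the gap at the midpoint of a side of length $a$. As $r/b\to0$,
\[
L(M,r)=\Per-\bigl(2+4c(\pi/2)\bigr)r+(2h^2+o(1))\frac{r^2}{a},
\]
where $c(\pi/2)\approx1.618495$ and $h\approx0.99139$.
\end{theorem}

\begin{theorem}\label{reg}
For a regular $n$-gon and small $r$, the minimizer is unique up to symmetries of $M$. It has $n$ branching points for $n\le5$ and four for $n=6$. For $n\ge7$ it is a polygonal line with $n+1$ segments.
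\end{theorem}

A polygonal line was expected in~\cite{T2} for all $n\ge6$, so the hexagon is an exception. With no restriction on the angles we prove the following.

\begin{theorem}\label{gen}
For every $\theta\in(0,\pi)$ the supremum $c(\theta)$ is finite and attained. For every convex polygon $M$ there is a constant $K$, depending only on the angles, such that for $r\le l/K$
\[
0\le L(M,r)-\Per+\Bigl(2+\sum c(\theta_i)\Bigr)r\le \frac{Kr^2}{l}.
\]
Every minimizer consists of parts of length at most $Kr$ near the vertices and of one segment along each side, except that along at most one side there are two segments separated by a gap.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
\draw[very thick] (60:3)--(0,0) node[below left]{$A$}--(3.3,0);
\draw[dotted] (1,0) arc (0:60:1);
\draw[dotted] (3.059,0) arc (0:180:1);
\draw[dotted,shift={(1.018,1.763)}] (60:1) arc (60:-120:1);
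\draw[dashed] (1.651,0.913)--(2.059,0) node[below]{$y_1$}--(2.299,0.971);
\draw[dashed] (1.415,0.845)--(1.018,1.763) node[above left]{$y_2$}--(1.989,1.523);
\draw[dashed] (0,0)--(0.859,0.513);
\draw[blue,very thick] (3.3,0.971)--(2.299,0.971)--(2,1.13)--(1.989,1.523)--(2.489,2.389);
\draw[blue,very thick] (2,1.13)--(1.651,0.913)--(1.415,0.845)--(0.859,0.513);
\node[above right] at (2.299,0.971) {$W_1$};
\node[right] at (1.989,1.523) {$W_2$};
\node[above right] at (2,1.13) {$V$};
\node[above] at (1.62,0.93) {$Q_1$};
\node[below] at (1.43,0.82) {$Q_2$};
\node[above] at (0.84,0.53) {$Q$};
\end{tikzpicture}
\caption{The optimal tree in the angle $\pi/3$. The dotted circles have radius $r$.}
\label{fig}
\end{figure}

\paragraph{Structure of the paper.} Subsections~\ref{sec:regul}--\ref{sec:stress} collect preliminaries. Theorem~\ref{gen} is proved in Section~\ref{sec:encl}, Theorem~\ref{main} in Sections~\ref{sec:skel}--\ref{sec:pass}, and Theorems~\ref{rect} and~\ref{reg} in Section~\ref{sec:uniq}.

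\paragraph{Outline of the proof.} As in~\cite{CGST}, we first close a minimizer into a set with one large cycle, at a cost of at most $2r$.

In Section~\ref{sec:skel} we select seven points near each vertex and bound the length from below by a function of these points. Two of the seven slide along the sides of $M$, and the function is jointly convex in all of them. This step replaces the search over configurations.

In Section~\ref{sec:angle} we minimize the corresponding function for one angle by exhibiting a balanced system of forces. Section~\ref{sec:pass} shows that the minimum points for the polygon produce sets which do cover $M$, so the lower bound is exact.

Section~\ref{discussion} explains why some restriction on the angles is necessary in Theorem~\ref{main}.

\subsection{Regularity}\label{sec:regul}

\begin{theorem}[Teplitskaya~\cite{T1}; Gordeev--Teplitskaya~\cite{GT}]\label{regul}
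A planar minimizer is a finite tree whose edges are simple curves with one-sided tangents. At most three branches meet at a point. If there are three, their tangents form angles $2\pi/3$.
\end{theorem}

\subsection{Notation}

By scaling we assume $r=1$ and let $l$ be large. The letter $K$ stands for constants depending only on the angles of $M$. We write $N=\conv M$, $e(\varphi)=(\cos\varphi,\sin\varphi)$, and $B_\rho(x)$ for an open disc. The path in a tree $\Sigma$ between $x$ and $x'$ is $\Sigma[x,x']$. The \emph{height} of a point over a side is its signed distance from the line of that side, positive towards $N$.

We often use the following consequence of convexity: if $z$ covers $y$ and $z'$ covers $y'$, then $[zz']$ covers $[yy']$.

\subsection{Stresses}\label{sec:stress}

Put $g(x)=\max(|x|-1,0)$. For $|f|\le1$,
\begin{equation}\label{basic}
|x|\ge\ip fx,\qquad g(x)\ge\ip fx-|f|.
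\end{equation}
The first inequality is an equality exactly when $x=0$ or $f=x/|x|$. The second is an equality exactly in the following cases:
\[
f=0,\ |x|\le1;\qquad 0<|f|<1,\ x=f/|f|;\qquad |f|=1,\ x=\rho f\text{ with }\rho\ge1.
\]

Let $\Phi(X)$ be the sum of an affine function and finitely many terms $|x|$ or $g(x)$, where each $x$ is affine in $X$. A \emph{stress} assigns a vector $f$ with $|f|\le1$ to each term, so that the lower bound for $\Phi$ given by~\eqref{basic} is independent of $X$. It \emph{matches} $X$ if all these inequalities are equalities at $X$. By the sum rule for subdifferentials, $X$ is a minimum point if and only if some stress matches it. Such a stress matches every minimum point.

For Steiner trees this is the idea behind Maxwell's formula~\cite{GP,IT}. The balance of forces at a point sliding along $M$ corresponds to the differentiation rules of~\cite{CGST2}.

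\section{Enclosing of a minimizer}\label{sec:encl}

In this section $M$ is any convex polygon and $\Sigma$ is a minimizer.

\subsection{The cycle}

The first lemma uses the reconnection argument of~\cite{CT,CGST}.

\begin{lemma}\label{depth}
Every point of $\Sigma$ is within distance $7$ of $M$.
\end{lemma}

\begin{proof}
Suppose that $x\in\Sigma$ and $\dist(x,M)>7$. For $0<\rho\le6$ put $m(\rho)=\HH(\Sigma\cap B_\rho(x))$ and $\nu(\rho)=\#(\Sigma\cap\partial B_\rho(x))$. The set $\Sigma\setminus B_\rho(x)$ covers $M$, and each of its components meets $\partial B_\rho(x)$. Adding this circle shows that $m(\rho)\le2\pi\rho$.

Alternatively, keep only the components which cover some point of $M$. There are at most $\nu(\rho)$ of them, and the sets they cover form a closed cover of the connected set $M$. So they can be joined by at most $\nu(\rho)-1$ segments of length at most $2$. Thus $m\le2(\nu-1)$, and the coarea inequality gives
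\[
m(\rho)\ge\int_0^\rho\nu\ge\int_0^\rho\Bigl(1+\frac m2\Bigr).
\]
Hence $m(6)\ge2(e^3-1)>12\pi$, a contradiction.
\end{proof}

Let $N'=\{x\in N:\dist(x,M)>7\}$. For large $l$ it is an open polygon with sides parallel to those of $M$ and with perimeter at least $\Per-K$.

\begin{lemma}\label{cycle}
Some point $y_0\in M$ has two nearest points $x_\pm\in\Sigma$ such that
\[
C=[y_0x_+]\cup\Sigma[x_+,x_-]\cup[x_-y_0]
\]
is a closed convex curve around $N'$. No point of $\Sigma$ lies inside $C$.
\end{lemma}

\begin{proof}
Take $O\in N'$. The argument of $x-O$ has a continuous branch on the tree $\Sigma$. Parametrize $M$ as $y(t)$, $t\in[0,1]$, and choose the argument of $y(t)-O$ continuously. If $x\in\Sigma$ is nearest to $y(t)$, continue this argument along $[y(t)x]$. The result differs from the branch on $\Sigma$ by $2\pi k$ for an integer $k$.

The set of $t$ for which a given $k$ occurs is closed, and finitely many such sets cover $[0,1]$. At least two are nonempty, as one sees by comparing $t=0$ with $t=1$. So two of them intersect, which gives $y_0$ and $x_\pm$. The curve $C$ is simple, winds around $O$ and avoids $N'$. Hence it surrounds $N'$.

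Put $\Omega=\conv C$ and $\rho=\dist(y_0,\Sigma)\in(0,1]$. Let $J\subset B_\rho(y_0)$ be the open arc of $\partial\Omega$ of length $2\rho$ centered at $y_0$. The set
\[
\Sigma_1=(\Sigma\setminus\Int\Omega)\cup(\partial\Omega\setminus J)
\]
is compact and connected. It also covers $M$. Indeed, let $x\in\Sigma\cap\Int\Omega$ cover $y\in M$, and let $z\in[yx]\cap\partial\Omega$. If $z\notin J$, then $z\in\Sigma_1$ covers $y$. Otherwise the closer end $x'$ of $J$ satisfies $|zx'|\le\rho-|y_0z|\le|zx|$, so $x'$ covers $y$. Finally,
\[
\HH(\Sigma_1)\le\HH(\Sigma\setminus\Omega)+\HH(\partial\Omega)-2\rho\le\HH(\Sigma\setminus\Omega)+\HH(C)-2\rho\le\HH(\Sigma).
\]
Equality must hold throughout. Therefore $C=\partial\Omega$ and $\Sigma\cap\Int\Omega=\emptyset$.
\end{proof}

Put $\Sigma'=\Sigma\cup C$, so that $\HH(\Sigma')\le\HH(\Sigma)+2$. For $x\in\Sigma$ let $\pr x$ be the first point of $C$ on the path from $x$ to $x_+$. For $z\in C\cap\Sigma$ let $T(z)$ be the tree $\pr^{-1}(z)$.

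\begin{corollary}\label{short}
The trees $T(z)$ have total length at most $K$. If $T(z)\ne\{z\}$, then either $z=x_\pm$ or $z$ is within distance $K$ of a vertex of $M$.
\end{corollary}

\begin{proof}
We have $\HH(\Sigma')\le\Per+2$, since $M$ covers itself, and $\HH(C)\ge\Per-K$, since $C$ surrounds $N'$. If $T(z)\ne\{z\}$ and $z\ne x_\pm$, then $C$ has angle $2\pi/3$ at $z$ by Theorem~\ref{regul}. But from a point of $N\setminus N'$ far from the vertices, $N'$ is seen under an angle greater than $2\pi/3$.
\end{proof}

Cut $M$ at $y_0$ to obtain an ordered closed interval $I$. For each $y\in I$ choose a nearest point $x(y)\in\Sigma$. At the two ends of $I$ choose $x_+$ and $x_-$, each on its own side of $y_0$. Name them so that $x_+$ belongs to the initial end, and order $C\cap\Sigma$ from $x_+$ to $x_-$.

\begin{lemma}\label{order}
If $y<y'<y''<y'''$ in $I$, then $\Sigma[x(y),x(y'')]$ meets $\Sigma[x(y'),x(y''')]$. In particular, the map $y\mapsto\pr x(y)$ is nondecreasing.
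\end{lemma}

\begin{proof}
The segment $[y\,x(y)]$ meets $\Sigma$ only at $x(y)$. Each of its points other than $y$ has $x(y)$ as its unique nearest point. So segments starting from distinct points of $M$ are disjoint unless they end at the same point.

Suppose that the two paths are disjoint, and extend them by these segments. If both copies of $y_0$ occur, move them slightly apart along $M$. We get two disjoint curves in $N$ whose ends alternate on $\partial N$, which is impossible. For the last assertion take $y$ and $y'''$ to be the ends of $I$.
\end{proof}

\subsection{Arbitrary convex polygons}

Place a corner set $\Gamma_i$ at each vertex. Choose a \emph{gap side} and a point $y_0$ on its line. Each side now has two marked points $z,z'$. Join them by $[zz']$, or by $[zy_0]\cup[y_0z']$ on the gap side. We call these segments \emph{long edges}. Let $E_j\ge0$ be the length of the long edges of side $j$ minus the scalar projection of $z'-z$ on the direction of that side.

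If both edges at $y_0$ are longer than $1$, delete their unit pieces adjacent to $y_0$. The result is connected, covers $M$, and has length at most
\begin{equation}\label{glue}
\Per-2-\sum_i\gain\Gamma_i+\sum_jE_j.
\end{equation}
If the sets $\Gamma_i$ are fixed and $y_0$ is the midpoint of its side, then $E_j=O(1/l)$.

\begin{proof}[Proof of Theorem~\ref{gen}]
Let $\Sigma$ be a minimizer and $y_0$ the point from Lemma~\ref{cycle}. On each side choose two points $p,p'$ at bounded distances from its ends. By Corollary~\ref{short} we can take them so far from the vertices and from $y_0$ that $z=x(p)$ and $z'=x(p')$ lie on $C$ and carry trivial trees.

These $2n$ points cut $\Sigma'$ into $n$ middle parts and $n$ parts $\Gamma_i$ near the vertices. By Lemma~\ref{order} each part covers the corresponding arc of $M$. In particular, each $\Gamma_i$ is a corner set. A middle part has length at least $|zz'|$, so
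\begin{equation}\label{cut}
L(M,1)+2\ge\HH(\Sigma')\ge\Per-\sum\gain\Gamma_i.
\end{equation}
This is the required lower bound. The middle parts have total length at least $\Per-K$, so $\HH(\Gamma_i)\le K$.

In $\Sigma$ we may replace a middle part by $[zz']$. If the part contains $y_0$, we use instead $[zy_0]\cup[y_0z']$ without the unit pieces at $y_0$. This preserves connectedness and covering, and it shortens $\Sigma$ unless the part already has that form. The description of $\Sigma$ follows.

Now let $l\to\infty$. By~\eqref{glue} and~\eqref{cut}, $\liminf\sum\gain\Gamma_i\ge\sum c(\theta_i)$. The gains are bounded, and $c\ge0$. So each $c(\theta_i)$ is finite and $\gain\Gamma_i\to c(\theta_i)$. By the theorems of Blaschke and Go\l\k{a}b, a limit of the sets $\Gamma_i$ attains $c(\theta_i)$. Using these limits in~\eqref{glue} gives the upper bound.
\end{proof}

\section{Skeletons}\label{sec:skel}

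Consider an angle $\theta$ with vertex $A=0$, whose \emph{first} and \emph{second} sides have directions $u_1$ and $u_2$. A \emph{configuration} $X$ consists of points $W_1,W_2,V,Q_1,Q_2\in\R^2$ and $y_i\in\R u_i$, which may coincide. Put
\begin{align*}
\Lambda(X)&=|W_1V|+|VW_2|+|VQ_1|+|Q_1Q_2|+g(Q_2)+\sum_{i=1}^2\bigl(g(W_i-y_i)+g(Q_i-y_i)\bigr),\\
\Phi_\theta(X)&=\Lambda(X)-\ip{W_1}{u_1}-\ip{W_2}{u_2}.
\end{align*}
Let $Q$ be the point of $[AQ_2]$ with $|AQ|=\min(1,|AQ_2|)$, and put
\[
\Gamma(X)=[W_1V]\cup[VW_2]\cup[VQ_1]\cup[Q_1Q_2]\cup[Q_2Q].
\]

We call $X$ \emph{proper} if $W_i$ and $Q_i$ cover $y_i$ for $i=1,2$, and $Q_2$ is within distance $1$ of the line $\R u_1$. Then $[Q_2Q]$ covers $[y_2A]$, and $[Q_1Q_2]\cup[Q_2Q]$ covers $[y_1A]$. So $\Gamma(X)$ is a corner set with marked points $W_i$ and gain at least $-\Phi_\theta(X)$.

\begin{definition}
A \emph{type} is a choice of the gap side of $M$ and of the first side at each vertex. A \emph{skeleton} $X$ of a given type consists of a configuration $X_i$ at each vertex and a point $y_0$ on the line of the gap side. Join the points $W$ by long edges as above, and put
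\[
\Phi(X)=\sum_i\Lambda(X_i)+(\text{total length of the long edges}).
\]
A skeleton is \emph{optimal} if it minimizes $\Phi$ over all skeletons of all types. Its \emph{network} $\Sigma(X)$ is the union of the sets $\Gamma(X_i)$ and the long edges, without the two unit pieces at $y_0$.
\end{definition}

For each type the function $\Phi$ is convex, and
\begin{equation}\label{split}
\Phi(X)=\Per+\sum_i\Phi_{\theta_i}(X_i)+\sum_jE_j.
\end{equation}

\begin{lemma}\label{lower}
If $l$ is large, then for every minimizer $\Sigma$ there is a skeleton $X$ with $\Phi(X)\le\HH(\Sigma)+2$. If equality holds and all $X_i$ are proper, then $\Sigma=\Sigma(X)$.
\end{lemma}

\begin{proof}
Take $y_0$ from Lemma~\ref{cycle}. If $y_0$ is a vertex, regard that vertex as the initial point of $I$. The gap side is the side joining the last vertex in $I$ to the first.

Fix a vertex $A$, and put $q=x(A)$, $V=\pr q$, $T=T(V)$. By Lemma~\ref{order}, the set $\{y\in I:\pr x(y)=V\}$ is an interval. Let $y^-\le A\le y^+$ be its ends. Since $\HH(T)\le K$, they lie on the two sides at $A$, at bounded distance from $A$.

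Let $q^\pm\in T$ be a limit point of $x(y)$ as $y\to y^\pm$ from inside the interval; if $y^\pm=A$, take $q^\pm=q$. Let $w^\pm$ be a limit point of $x(y)$ as $y\to y^\pm$ from outside; if $y^\pm$ is an end of $I$, take $w^\pm=x(y^\pm)$. Both $q^\pm$ and $w^\pm$ cover $y^\pm$. Moreover $w^\pm\notin T\setminus\{V\}$, because this set is open in $\Sigma$. Put $W^\pm=\pr w^\pm$.

By Lemma~\ref{order}, the points $y_0,W_1^-,V_1,W_1^+,\dots,W_n^-,V_n,W_n^+$ lie on $C$ in this order, where the index now refers to the vertex. So $C$ is at least as long as the closed polygon through them. The path $\Sigma[W^\pm,w^\pm]$ has length at least $g(W^\pm-y^\pm)$, and it is trivial if $W^\pm=V$. Trees belonging to different vertices are distinct, since each lies at bounded distance from its vertex.

Next, $\Sigma[q^-,q^+]$ meets $\Sigma[V,q]$. This is clear if $y^-=A$ or $y^+=A$. Otherwise apply Lemma~\ref{order} to the initial point of $I$ and to $y<A<y'$ inside the interval, and pass to the limit. Hence the paths joining $q^-$ and $q^+$ to $\Sigma[V,q]$ have no common arc.

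Call their ends on $\Sigma[V,q]$, in the order from $V$, $Q_1$ and $Q_2$. Number the sides at $A$, and the points $y^\pm$ and $W^\pm$, accordingly. Then
\[
\HH(T)\ge|VQ_1|+|Q_1Q_2|+g(Q_2-A)+g(Q_1-y_1)+g(Q_2-y_2).
\]
Adding these bounds gives $\Phi(X)\le\HH(\Sigma')\le\HH(\Sigma)+2$.

In the case of equality, $|y_0x_\pm|=1$, every arc that we estimated is a segment, and $\Sigma'$ contains nothing else. If the configurations are proper, the paths leading to $w^\pm$ and $q^\pm$ have zero length. Thus $\Sigma=\Sigma(X)$.
\end{proof}

\section{The problem in an angle}\label{sec:angle}

Let $u_1=e(0)$ and $u_2=e(\theta)$. A stress for $\Phi_\theta$ assigns vectors to the terms as follows:
\[
\begin{array}{c|c|c|c|c|c}
W_i-V&V-Q_1&Q_1-Q_2&Q_2&W_i-y_i&Q_i-y_i\\\hline
d_i&d&v&w&f_i&k_i
\end{array}
\]
All of them have norm at most $1$, and
\begin{equation}\label{balance}
d=d_1+d_2,\quad f_i=u_i-d_i,\quad k_1=d-v,\quad k_2=v-w,\quad\ip{f_i+k_i}{u_i}=0.
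\end{equation}
A stress gives the bound $\Phi_\theta\ge-S$, where
\begin{equation}\label{cost}
S=|f_1|+|f_2|+|k_1|+|k_2|+|w|.
\end{equation}

Let $\theta_*\approx91.3^\circ$ be the root in $(\pi/2,2\pi/3)$ of
\begin{equation}\label{thetastar}
1-\cos\Bigl(\frac\pi3-\frac\theta2\Bigr)=-2\cos\theta\cos\frac\theta2.
\end{equation}
On this interval the left side decreases and the right side increases.

\begin{proposition}\label{angle}
Let $\theta_{\min}<\theta<\pi$. The minimum points of $\Phi_\theta$ form a nonempty bounded set, and exactly one stress matches them. In this stress $|f_i|,|k_i|<1$, and $v$ has positive second coordinate. Every minimum point is proper, $W_i$ has positive height over side $i$, and $Q_2$ has positive height over side $1$. The number $S=-\min\Phi_\theta$ and the minimum points are as follows.
\begin{itemize}
\item[(i)] If $\theta\ge2\pi/3$, then $S=2\cos\frac\theta2$ and $W_i\in V+\R_{\ge0}u_i$. For $\theta>2\pi/3$ we have $V=Q_1=Q_2=e(\theta/2)$. For $\theta=2\pi/3$, the point $V$ may be any point of the bisector with $1\le|V|\le2/\sqrt3$, and $Q_1,Q_2\in[QV]$.
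\item[(ii)] If $\theta_*\le\theta<2\pi/3$, the minimum point is unique and symmetric, with $Q_1=Q_2=e(\theta/2)$. With $\beta=\frac\pi3-\frac\theta2$,
\[
S=1+4\sin\frac\beta2+4(1-\cos\beta)\cos\frac\theta2.
\]
\item[(iii)] If $\theta<\theta_*$, the minimum point is unique, $Q_1\ne Q_2$, and $W_2$ has smaller height over its side than $W_1$ has over its side. The minimum point and $S$ are elementary functions of one angle $\gamma$, determined by equation~\eqref{closure}.
\end{itemize}
\end{proposition}

In Section~\ref{sec:pass} we show that $S=c(\theta)$.

\paragraph{Case 1. $\theta\ge2\pi/3$.}
Put $d_i=u_i$ and $v=w=d=u_1+u_2$, so that $f_i=k_i=0$. This stress matches the configuration with $y_i=A$ and all other points at $e(\theta/2)$. The equality cases of~\eqref{basic} give the description in~(i) and the boundedness of the set of minimum points.

For any stress, $f_1+f_2+k_1+k_2+w=u_1+u_2$. If $S=|u_1+u_2|$, all five summands are nonnegative multiples of $u_1+u_2$. Then~\eqref{balance} forces $f_i=k_i=0$, so the matching stress is unique.

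\paragraph{The tripod for $\theta<2\pi/3$.}
Write $e_1(\varphi)=e(\varphi)$ and $e_2(\varphi)=e(\theta-\varphi)$. We shall choose $\beta_i\in(0,\pi/3)$ with $\beta_1+\beta_2=2\pi/3-\theta$, and angles $\sigma_i\in(0,\pi/2)$. With $\eps_i=1-\cos\beta_i$, the stress will have the form
\[
d_i=e_i(-\beta_i),\quad d=e_i\Bigl(\frac\pi3-\beta_i\Bigr),\quad
f_i=2\sin\frac{\beta_i}2\;e_i\Bigl(\frac\pi2-\frac{\beta_i}2\Bigr),\quad
k_i=\frac{\eps_i}{\sin\sigma_i}\,e_i\Bigl(\frac\pi2+\sigma_i\Bigr).
\]
Then $\ip{f_i+k_i}{u_i}=0$ and $0<|f_i|<1$. We put $W_i=y_i+f_i/|f_i|$ and $Q_i=y_i+k_i/|k_i|$. Their heights over side $i$ are $\cos(\beta_i/2)$ and $\cos\sigma_i$.

The chord $W_i-Q_i$ has direction $e_i(\sigma_i/2-\beta_i/4)$ and length $2\sin(\sigma_i/2+\beta_i/4)$. Therefore
\begin{equation}\label{chord}
W_i-Q_i=\frac{D_i}{\sin(\pi/3)}\,d+t_id_i,
\end{equation}
where
\[
D_i=2\sin\Bigl(\frac{\sigma_i}2+\frac{\beta_i}4\Bigr)\sin\Bigl(\frac{\sigma_i}2+\frac{3\beta_i}4\Bigr)=\cos\frac{\beta_i}2-\cos(\sigma_i+\beta_i).
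\]
The number $D_i$ is positive and increases with both $\beta_i$ and $\sigma_i$. The coefficient $t_i$ is positive provided that
\begin{equation}\label{pos}
\sigma_i+\tfrac32\beta_i<\tfrac{2\pi}3.
\end{equation}
We define $V=Q_1+D_1d/\sin(\pi/3)$, so that $W_1-V=t_1d_1$. It remains to match the terms $W_2-V$, $Q_1-Q_2$ and $Q_2$, and to check the norms of $v,w,k_i$.

\paragraph{Case 2. $\theta_*\le\theta<2\pi/3$.}
Take $\beta_i=\beta$, $\sigma_i=\frac\pi2-\frac\theta2$ and $Q_1=Q_2=d=e(\theta/2)$. By~\eqref{thetastar}, the number $\lambda=|k_i|=(1-\cos\beta)/\cos\frac\theta2$ satisfies $\lambda\le-2\cos\theta<1$. Hence
\[
|v|^2=1+\lambda^2+2\lambda\cos\theta\le1,\qquad w=(1+2\lambda\cos\theta)d,\qquad 0<|w|<1.
\]
The first inequality is strict for $\theta>\theta_*$. The second coordinate of $v$ is $(1-\lambda)\sin\frac\theta2>0$. Condition~\eqref{pos} holds, and $W_2-V=t_2d_2$ by symmetry. So the stress matches, and~\eqref{cost} gives the stated value of $S$.

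\paragraph{Case 3. $\theta_{\min}<\theta<\theta_*$.}
We take $v=e(\gamma)$ with $0\le\gamma<\pi/3$, and write $d=e(\omega)$. The balance on side $1$ reads $\cos\gamma-\cos\omega=\eps_1$. Accordingly, put
\[
\omega=\frac\pi6+\arcsin(1-\cos\gamma),\quad\beta_1=\frac\pi3-\omega,\quad\beta_2=\frac\pi3-\theta+\omega,\quad\mu=\omega-\gamma,\quad\varphi=\theta-\gamma.
\]
Then $0<\mu\le\pi/6$, $\sigma_1=(\omega+\gamma)/2$ and $|k_1|=2\sin(\mu/2)<1$.

Let $\gamma_0$ be the least $\gamma\ge0$ with $\omega\ge\theta/2$, that is, with $\beta_2\ge\beta_1$. Let $\gamma_1$ be the root of $\gamma+\omega=\min(2\theta-\pi/3,\,2\pi/3)$. Since $\theta>\pi/4$, we have $\gamma_0<\gamma_1$. For $\gamma\in[\gamma_0,\gamma_1)$ we have $\omega<\theta$, and hence
\[
0<\beta_1\le\beta_2<\frac\pi3,\qquad \beta_2<\varphi\le\frac\theta2+\frac\pi6<\frac\pi2.
\]

The balance on side $2$ requires $\ip w{u_2}=m$, where $m=\cos\varphi+\eps_2\in(0,1)$. Define acute angles $\kappa',\kappa''$ and the vector $w$ by
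\[
\tan\kappa'=\frac{\sin\varphi}{m+\eps_2},\qquad\cos\kappa''=m,\qquad\kappa=\min(\kappa',\kappa''),\qquad w=\frac m{\cos\kappa}\,e_2(\kappa).
\]
Thus $|w|\le1$ and $0<\kappa<\varphi$, and $\kappa'$ is the angle between $u_2$ and $v+2\eps_2u_2$. The vector $k_2=v-w$ has the required form, with
\[
\cot\sigma_2=\frac{\sin\varphi-m\tan\kappa}{\eps_2}\ge\tan\kappa.
\]
Put $\rho=\cos\sigma_2/\sin\kappa\ge1$ and $Q_2=\rho\,e_2(\kappa)$. This point has height $\cos\sigma_2$ over side $2$, so it determines $y_2$. There are two possibilities.
\begin{itemize}
\item If $\kappa=\kappa'$, then $\rho=1$ and $|k_2|=\eps_2|v+2\eps_2u_2|/(\cos\varphi+2\eps_2)<(1+2\eps_2)/2<1$.
\item If $\kappa=\kappa''$, then $|w|=1$ and $\sigma_2=(\varphi+\kappa)/2>\beta_2/2$. Hence $|k_2|<2\sin(\beta_2/2)<1$.
\end{itemize}
In both cases $w$ matches the term $g(Q_2)$.

Since $|w|\le|v|$, we have $\ip{k_2}v>0$, that is, $\sigma_2<\varphi=\frac\pi3-\beta_2+\mu$. Also $\sigma_1<\omega=\frac\pi3-\beta_1$. So~\eqref{pos} holds for both sides.

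For $\gamma>0$, the prescribed height of $Q_1$ forces $Q_1=Q_2+(H/\sin\gamma)v$, where
\[
H=\cos\sigma_1-\rho\sin(\theta-\kappa).
\]
We have $\sin(\pi/3)\,v=\sin(\pi/3+\mu)\,d-\sin\mu\;d_2$. So, by~\eqref{chord}, the vector $W_2-V$ is a positive multiple of $d_2$ and the whole stress matches if
\begin{equation}\label{closure}
F(\gamma):=(D_2-D_1)\sin\gamma-H\sin\Bigl(\frac\pi3+\mu\Bigr)=0,\qquad H>0.
\end{equation}
The functions $F$ and $H$ are continuous on $[\gamma_0,\gamma_1)$. We solve~\eqref{closure} in three steps.

\smallskip\noindent\emph{Step 1. At $\gamma_0$ we have $H>0$ and $F<0$.}
We first check that
\begin{equation}\label{start}
\kappa>\theta/2,\qquad\sigma_1<\theta/2,\qquad\sigma_1+\theta/2<\pi/2.
\end{equation}

Let $\theta\le\pi/3$. Then $\gamma_0=0$ and $\sigma_1=\pi/12$. Since $v=u_1$ and $2\eps_2<1$, we get $\kappa'>\theta/2$. Further,
\[
m=1+\cos\theta-\sin\theta=2\cos\tfrac\theta2\,\sqrt{1-\sin\theta}<\cos\tfrac\theta2,
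\]
because $\sin\theta>3/4$. So $\kappa''>\theta/2$.

Let $\theta>\pi/3$. Then $\sigma_1<\omega=\theta/2$, $\beta_1=\beta_2=\beta$, and
\[
\eps_1=\eps_2=\eps=\cos\gamma-\cos\omega=2\sin\sigma_1\sin(\mu/2).
\]
The inequality $\sigma_1+\omega<\pi/2$ is equivalent to $\cos\gamma>-\cos3\omega$, that is, to $\eps>-2\cos\theta\cos\frac\theta2$. This holds because $\theta<\theta_*$. Next, $m=(2\cos\mu-1)\cos\omega<\cos\omega$, so $\kappa''>\omega$. Finally, $\kappa'>\omega$ is equivalent to $\sin\mu>2\eps\sin\omega$, and hence to
\[
\cos\frac\mu2>2\sin\sigma_1\sin\omega=\cos\frac\mu2-\cos(\sigma_1+\omega).
\]
We have just proved this inequality. So~\eqref{start} holds.

By~\eqref{start}, $\rho\sin(\theta-\kappa)<\rho\sin\kappa=\cos\sigma_2$, so $H>\cos\sigma_1-\cos\sigma_2$. If $\kappa=\kappa''$, then $\sigma_2>\theta/2>\sigma_1$, and so $H>0$. If $\kappa=\kappa'$, then $H>\cos\sigma_1-\sin\frac\theta2>0$.

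Now $F<0$ is clear if $\gamma_0=0$, and also if $\gamma_0>0$ and $\sigma_2\le\sigma_1$. In the remaining case put $\bar\sigma=(\sigma_1+\sigma_2)/2>\gamma$. Since $\gamma+\beta=\pi/3-\mu$,
\[
D_2-D_1=(\cos\sigma_1-\cos\sigma_2)\frac{\sin(\bar\sigma+\beta)}{\sin\bar\sigma}<H\,\frac{\sin(\gamma+\beta)}{\sin\gamma}<H\,\frac{\sin(\pi/3+\mu)}{\sin\gamma}.
\]
Thus $F<0$ here too.

\smallskip\noindent\emph{Step 2. Near $\gamma_1$ we have $H<0$.}
Let $\gamma\to\gamma_1$. If $\theta\le\pi/2$, then $\varphi-\beta_2\to0$, so $m\to1$, $\kappa=\kappa''\to0$ and $\rho\to\infty$. If $\theta>\pi/2$, then $\gamma\to\pi/3$ and $\cos\sigma_1\to1/2$. Since $\gamma<\theta-\kappa<2\pi/3$, we also have $\rho\sin(\theta-\kappa)\ge\sin\gamma\to\sqrt3/2$.

\smallskip\noindent\emph{Step 3. At the first zero $\gamma_2$ of $H$ we have $F>0$.}
Here $\beta_2>\beta_1$, so it suffices to prove that $\sigma_2\ge\sigma_1$. Suppose not. Then the point $Z=Q_1=Q_2$ is closer to side $1$ than to side $2$. Write $y_i=p_iu_i$, where $p_i=\ip Z{u_i}+\sin\sigma_i$. It follows that $p_1>p_2$.

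Let $Z^*$ be the reflection of $Z$ in the bisector. It lies at distance $1$ from $p_2u_1$ and from $p_1u_2$. From $d=k_1+k_2+w$ we get
\begin{align*}
\ip dZ&=|k_1|+|k_2|+\rho|w|-\eps_1p_1-\eps_2p_2,\\
\ip d{Z^*}&\le|k_1|+|k_2|+\rho|w|-\eps_1p_2-\eps_2p_1.
\end{align*}
Hence $\ip d{Z^*-Z}\le-(\eps_2-\eps_1)(p_1-p_2)<0$. But $\omega>\theta/2$ implies $\ip d{Z^*-Z}>0$, a contradiction.

\smallskip
Thus~\eqref{closure} has a solution $\gamma\in(\gamma_0,\gamma_2)$. For this solution $\gamma>0$ and $\beta_1<\beta_2$. The height of $Q_2$ over side $1$ lies in $(0,\cos\sigma_1)$, so the configuration is proper.

\paragraph{Uniqueness in Cases 2 and 3.}
The stress determines the configuration. Indeed, $0<|f_i|,|k_i|<1$, so the vectors $W_i-y_i$ and $Q_i-y_i$ are fixed. The point $Q_2$ lies on the ray spanned by $w$ and has a given height over side $2$. The point $Q_1$ lies on $Q_2+\R v$ and has a given height over side $1$. These points fix $y_i$ and $W_i$, and then $V$ is the intersection of the lines $W_i+\R d_i$.

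Conversely, the configuration determines the stress. Since $W_i\ne V$, the vectors $d_i$ and $f_i$ are fixed. The direction of $Q_i-y_i$ and the last equation of~\eqref{balance} then fix $k_i$. In particular, the solution of~\eqref{closure} is unique. This completes the proof of Proposition~\ref{angle}.\qed

\section{From the angles to the polygon}\label{sec:pass}

Suppose that all $\theta_i$ exceed $\theta_{\min}$. A convex function whose minimum set is nonempty and bounded has bounded sublevel sets. So by~\eqref{split} the function $\Phi$ attains its minimum on each type.

\begin{lemma}\label{limit}
Fix the angles and a type, let $l\to\infty$, and let $X$ minimize $\Phi$ on this type. Then each $X_i$ approaches the minimum set of $\Phi_{\theta_i}$. At each vertex, any stress matching $X$ tends to the stress of Proposition~\ref{angle}. For large $l$, all $X_i$ are proper and the edges at $y_0$ are longer than $1$.
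\end{lemma}

\begin{proof}
Using minimum points of the functions $\Phi_{\theta_i}$ in~\eqref{split}, we get
\[
\Phi(X)\le\Per+\sum\min\Phi_{\theta_i}+K/l.
\]
Since $E_j\ge0$, it follows that $\Phi_{\theta_i}(X_i)\to\min\Phi_{\theta_i}$. We may therefore pass to a subsequence along which each $X_i$ converges to a minimum point.

The heights of the points $W$ have positive limits, and $y_0$ obeys the law of reflection. So the lengths of all long edges tend to infinity, and their directions tend to those of the sides.

At each vertex, a stress matching $X$ satisfies~\eqref{balance}, except that in $f_i=u_i-d_i$ the vector $u_i$ is replaced by the direction of the long edge leaving $W_i$. Any limit of these vectors is thus a stress for $\Phi_\theta$ matching a minimum point. It must be the stress of Proposition~\ref{angle}.

For large $l$ we conclude that $|f_i|,|k_i|<1$, so $W_i$ and $Q_i$ cover $y_i$. Also, $v$ has positive second coordinate, and $Q_1-Q_2$ is a nonnegative multiple of $v$. So the height of $Q_2$ over the first side is at most that of $Q_1$, and hence at most $1$. This height is positive by convergence. Thus the configuration is proper.
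\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Phi_0$ be the minimum of $\Phi$ over all types. By Lemma~\ref{limit}, the network of an optimal skeleton is connected, covers $M$, and has length at most $\Phi_0-2$. By Lemma~\ref{lower}, $L(M,1)\ge\Phi_0-2$. So $L(M,1)=\Phi_0-2$, and every such network is a minimizer. The equality case of Lemma~\ref{lower} shows that there are no others. This proves~(i), and~(ii) follows from Lemma~\ref{limit}.

For~(iii) we show that each type gives only one network. Fix a stress matching one minimum point of this type; it then matches all of them. At a vertex with $\theta_i<2\pi/3$ it is close to the stress of Proposition~\ref{angle}, and it determines $X_i$ by the argument at the end of Section~\ref{sec:angle}.

At a vertex with $\theta_i>2\pi/3$ we have $|d|,|v|<1$ and $0<|w|<1$. So $V=Q_1=Q_2=w/|w|$ is determined. This point covers $y_1$ and $y_2$, so replacing $W_1$ and $W_2$ by $V$ does not increase $\Phi$. By the equality case of the triangle inequality, it does not change the network either. Finally, the law of reflection determines $y_0$.

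We turn to the length. The points $W$ of side $j$ have two heights over it. Let $\Delta_j$ be their difference, or their sum if $j$ is the gap side. Then
\begin{equation}\label{excess}
E_j=\sqrt{(l_j-m_j)^2+\Delta_j^2}-(l_j-m_j)=(1+o(1))\frac{\Delta_j^2}{2l_j},
\end{equation}
where $m_j$ is bounded and depends only on the configurations. Define
\begin{equation}\label{c2}
c_2(M)=\min\sum_j\frac{\Delta_j^2}{2l_j},
\end{equation}
the minimum being over all types and all minimum points of the functions $\Phi_{\theta_i}$. By~\eqref{split}, \eqref{excess} and Lemma~\ref{limit},
\[
L(M,1)=\Per-2+\sum\min\Phi_{\theta_i}+c_2(M)+o(1/l).
\]
If the shape of $M$ is fixed, the same comparison shows that limits of optimal skeletons attain the minimum in~\eqref{c2}.

It remains to identify $c$. Minimum points of $\Phi_\theta$ are proper, so $c(\theta)\ge-\min\Phi_\theta$. Comparing the last formula with Theorem~\ref{gen} gives equality at every vertex of $M$. Every $\theta\in(\theta_{\min},\pi)$ is an angle of a pentagon whose other angles equal $(3\pi-\theta)/4$, so equality holds for all such $\theta$. Scaling back finishes the proof.
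\end{proof}

\section{Rectangles and regular polygons}\label{sec:uniq}

For $\theta_{\min}<\theta<\theta_*$ put $h=\cos(\beta_2/2)$ and $h'=\cos(\beta_1/2)$. These are the heights of $W_2$ and $W_1$, and $h<h'$ by Proposition~\ref{angle}.

\subsection{The right angle}

For $\theta=\pi/2$ the formulas of Case~3 give $\cos\gamma=1-\sin\beta_2$. On the interval $15^\circ\le\beta_2\le15.1^\circ$, the quantities $\eps_2$, $\sin\gamma+2\eps_2$ and $|v+2\eps_2u_2|$ are increasing. Their values at the ends give
\[
\frac m{\cos\kappa'}=|v+2\eps_2u_2|\Bigl(1-\frac{\eps_2}{\sin\gamma+2\eps_2}\Bigr)<1.0478\Bigl(1-\frac{0.034}{0.7423}\Bigr)<1.
\]
So on this interval $\kappa=\kappa'$ and $|w|<1$, and $H=\cos\sigma_1-\cos\kappa$ is decreasing. At the ends we have
\[
\begin{array}{c|c|c|c}
\beta_2&\gamma&H&F\\\hline
15^\circ&42.168^\circ&0.0181&-0.0025\\
15.1^\circ&42.312^\circ&0.0145&\phantom{-}0.0031
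\end{array}
\]
Thus the solution of~\eqref{closure} lies in the interval, and it has $|w|<1$. Numerically, $\beta_2\approx15.044^\circ$, $h\approx0.99139$ and $c(\pi/2)\approx1.618495$. This agrees with the configuration found in~\cite{CGST}.

\begin{proof}[Proof of Theorem~\ref{rect}]
Let $b\to\infty$, with $a\ge b$ arbitrary. Put the gap on a side of length $a$, and declare that side and the opposite one to be second at their ends. Using the minimum point of $\Phi_{\pi/2}$ at each vertex, we get $\Delta=2h$ on the gap side and $\Delta=0$ on the others. Hence every optimal skeleton satisfies $\sum E_j\le(2h^2+o(1))/a$.

By~\eqref{excess}, an optimal skeleton has $\sum\Delta_j^2\le4h^2+o(1)$. By Lemma~\ref{limit}, it has $\Delta\ge2h-o(1)$ on the gap side. So $\Delta\to2h$ on the gap side and $\Delta\to0$ on the other three. Since $h<h'$, the gap side is second at both its ends, and the two adjacent sides are first at both their ends. Thus the gap side determines the type. The formula for the length follows as well.

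Suppose that $a>b$ and the gap side has length $b$. Keep the four configurations, exchange the side lengths $a$ and $b$, and choose $y_0$ by reflection. The derivative of~\eqref{excess} in $l_j$ is $-(1+o(1))\Delta_j^2/(2l_j^2)$, uniformly for $l_j\ge b$. So $\Phi$ changes by
\[
-(2h^2+o(1))\Bigl(\frac1b-\frac1a\Bigr)<0.
\]
The new skeleton belongs to a congruent rectangle, which contradicts optimality.

Each type gives one network, so there is exactly one minimizer for each side of length $a$. By uniqueness it is symmetric in the perpendicular bisector of that side.

For large $b$ we have $|w|<1$, so $Q=Q_2$ at each vertex. The other four segments at a vertex have positive length, and the network bends at $W_1$, $W_2$ and $Q_1$. Together with the five long edges this makes 21 segments.
\end{proof}

\subsection{Regular polygons}

\begin{proof}[Proof of Theorem~\ref{reg}]
The square is covered by Theorem~\ref{rect}. For $n\le5$ each $V$ is a branching point, by Proposition~\ref{angle} and Lemma~\ref{limit}.

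Let $n=3$. If both heights on the gap side equal $h$, then $\sum\Delta_j^2=4h^2+(h'-h)^2$, whichever side is first at the opposite vertex. Otherwise $\sum\Delta_j^2\ge(h+h')^2$, which is larger. So exactly six types attain~\eqref{c2}. They form one orbit of the symmetry group, and each gives one network.

Let $n=5$ or $n\ge7$. Then $|v|<1$ in the limiting stress, so $Q_1=Q_2$ for large $l$. An optimal skeleton therefore has the same value of $\Phi$ under every choice of first sides. Since each type gives one network, the gap side determines the minimizer. For $n\ge7$ the proof of Theorem~\ref{main}(iii) shows that the minimizer is a polygonal line with one bend near each vertex.

Let $n=6$. Take $y_0$ at the midpoint of a side. At each end of this side put $V=e(\pi/3-\delta/2)$, measuring angles from the gap side. Choose the small $\delta>0$ so that $[Vy_0]$ has direction $e(-\delta)$. The height of $V$ over the next side is
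\[
\eta=\sin(\pi/3+\delta/2)\in(\sqrt3/2,1).
\]
At the other four vertices take $V$ on the bisector at height $\eta$, so that $|V|>1$. At every vertex put $W_i=Q_i=V$, and let $y_i$ be the projection of $V$ on side $i$.

Take for $d_i$ the directions of the long edges leaving $V$, and put $v=w=d_1+d_2$ and $f_i=k_i=0$. At the ends of the gap side, $w=2\cos(\pi/3+\delta/2)\,V$ has norm less than $1$. At the other vertices $w=V/|V|$. So this stress matches the skeleton for every choice of first sides, and the skeleton is optimal.

Any other optimal skeleton with this gap side is matched by the same stress. The stress fixes the two points $V$ at the ends of the gap side and the directions of all edges of the cycle. It also keeps the remaining points $V$ and $Q_i$ on the bisectors. So the network is the same, and it has four branching points.
\end{proof}

\section{Conclusion}\label{discussion}

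Theorem~\ref{main} leaves open the explicit solution for angles $\theta\le\arcsin\frac34$, where we only have Theorem~\ref{gen}. We do not claim that this threshold is sharp. However, no finite list of topologies can serve all convex polygons, even for fixed $n$.

\begin{proposition}
Let $M$ have a sufficiently small angle $\theta$, and let $r<r_0(M)$. Then no minimizer is a union of fewer than $1/(100\,\theta)$ segments.
\end{proposition}

\begin{proof}
Let $x$ be the coordinate along the bisector, and put $x_0=1/\sin\frac\theta2>2/\theta$. All $O(1)$ terms below are absolute.

Take the bisector from $A$ to $x=1.1x_0$. At each integer $x\in[x_0-1,1.1x_0]$ add a perpendicular segment whose ends have height $0.8$ over the sides. These segments are shorter than $0.7$. Marking the ends of the last one, we obtain a corner set, so
\[
c(\theta)\ge2.2x_0-1.1x_0-0.07x_0-O(1)=1.03x_0-O(1).
\]

Now let a corner set $\Gamma$ be a union of $m$ segments. If it stays in $\{x<x_0\}$, its gain is at most $x_0+O(1)$. Otherwise its part in $\{x\le x_0\}$ has length at least $x_0-1$. A point with $x>x_0$ cannot cover points of both sides, and a segment of length $t$ covers a piece of length at most $t+2$ of a line. So the part of $\Gamma$ in $\{x>x_0\}$ has length at least $\sum_i(\ip{z_i}{u_i}-x_0)-4m-O(1)$. In both cases $\gain\Gamma\le x_0+4m+O(1)$.

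In the proof of Theorem~\ref{gen}, the gain of the part of $\Sigma'$ near the vertex tends to $c(\theta)$. Hence $4m\ge0.03x_0-O(1)$, and the claim follows.
\end{proof}

Near a very sharp vertex the polygon resembles a strip of slowly varying width. A formula for $c(\theta)$ at all angles therefore seems tied to the open problem for a long stadium~\cite{CT2,T2}.

The constants $K$ in our theorems have not been computed. In Theorem~\ref{rect} a condition of the form $b\ge Kr$ is necessary, since for $b\le2r$ the middle line already covers the rectangle. Finding the best such constant remains open.

\begin{thebibliography}{99}
\bibitem{BOS} G.~Buttazzo, E.~Oudet, E.~Stepanov. Optimal transportation problems with free Dirichlet regions. In \emph{Variational Methods for Discontinuous Structures}, 41--65, 2002.
\bibitem{CGST} D.~Cherkashin, A.~Gordeev, G.~Strukov, Y.~Teplitskaya. Maximal distance minimizers for a rectangle. arXiv:2106.00809, 2021.
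\bibitem{CGST2} D.~Cherkashin, A.~Gordeev, G.~Strukov, Y.~Teplitskaya. On minimizers of the maximal distance functional for a planar convex closed smooth curve. arXiv:2011.10463, 2020.
\bibitem{CT} D.~Cherkashin, Y.~Teplitskaya. On the horseshoe conjecture for maximal distance minimizers. \emph{ESAIM Control Optim. Calc. Var.} 24 (2018), 1015--1041.
\bibitem{CT2} D.~Cherkashin, Y.~Teplitskaya. An overview of maximal distance minimizers problem. arXiv:2212.05607, 2022.
\bibitem{GP} E.~N.~Gilbert, H.~O.~Pollak. Steiner minimal trees. \emph{SIAM J. Appl. Math.} 16 (1968), 1--29.
\bibitem{GT} A.~Gordeev, Y.~Teplitskaya. On regularity of maximal distance minimizers in $\R^n$. arXiv:2207.13745, 2022.
\bibitem{IT} A.~O.~Ivanov, A.~A.~Tuzhilin. The length of a minimal tree with a given topology: generalization of Maxwell formula. arXiv:1101.2117, 2011.
\bibitem{MPS} M.~Miranda~Jr., E.~Paolini, E.~Stepanov. On one-dimensional continua uniformly approximating planar sets. \emph{Calc. Var. Partial Differential Equations} 27 (2006), 287--309.
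\bibitem{PS} E.~Paolini, E.~Stepanov. Qualitative properties of maximum distance minimizers and average distance minimizers in $\R^n$. \emph{J. Math. Sci.} 122 (2004), 3290--3309.
\bibitem{T1} Y.~Teplitskaya. On regularity of maximal distance minimizers. arXiv:1910.07630, 2019.
\bibitem{T2} Y.~Teplitskaya. Open problems on Steiner trees and maximal distance minimizers. arXiv:2511.18217, 2025.
\end{thebibliography}

\end{document}
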